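\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage[top=3cm,bottom=3cm,left=2.5cm,right=3cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\var}[1]{{#1\text{-}\mathrm{var}}}

\begin{document}

\title[BSDEs driven by space-time white noise]{Backward stochastic differential equations driven by space-time white noise}
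\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A contraction in a conditional norm yields the well-posedness of systems of backward stochastic
differential equations in which space-time white noise is evaluated along an arbitrary
non-degenerate It\^o process. For scalar equations with drivers such as $|z|$ we find the
counterterm under which the mollified equations converge, and we identify the limit. As an
application we obtain a Feynman-Kac formula for nonlinear stochastic heat equations with
measurable coefficients.
\end{abstract}

\maketitle

\section{Introduction}

The heat equation on the line with a forcing term $g(u)\dot B$, where $\dot B$ is space-time white
noise, has a classical solution theory \cite{Walsh}. For linear $g$, Bertini and Cancrini \cite{BC}
represent its solution by a renormalized Feynman-Kac formula. In that case one can also prescribe
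data that depend on a whole Brownian path, by integrating them against the polymer measure of
\cite{AKQ}.

For nonlinear equations this role is played by backward stochastic differential equations (BSDEs)
\cite{PP90}. A second noise was added to them by Pardoux and Peng \cite{PP94}, and their ``doubly
stochastic'' theory covers noise that is white in time and a function in space, see
\cite{BM,SSZ}. A pathwise theory started with \cite{DF}. Diehl and Zhang \cite{DZ} solve BSDEs
with a drift $g(Y)\,d\eta$, for $\eta$ of finite $q$-variation, $q<2$, by a direct contraction.
Rough paths $\eta$ are treated in \cite{LT,FSZZ}. Song, Zhang and Zhang \cite{SZZ} allow drifts
$g(Y_r)\,\eta(dr,X_r)$, where $\eta$ is H\"older continuous of order $\tau>1/2$ in time and
$\lambda>0$ in space, with $\tau+\lambda/2>1$. Markovian equations with a coefficient that is a
spatial distribution of regularity above $-1/2$ are studied in \cite{IR}.

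Space-time white noise is too singular for all of these works, and the well-posedness of the
corresponding BSDE is listed as unresolved in \cite[Section 1.1]{SZZ}. This paper is about that
equation,
\begin{align}\label{eq:intro}
 Y_t=\xi+\int_t^T f(r,Y_r,Z_r)\,dr+\int_t^T g(Y_r)\,B(dr,X_r)-\int_t^T Z_r\,dW_r .
\end{align}
Here $B(dr,x)=\dot B(r,x)\,dr$, the process $X$ is a real It\^o process driven by $W$, and $\xi$ is
a bounded functional of the path. If the noise is mollified at spatial scale $\eps$, then both
stochastic integrals have variance of order $1/\eps$. Neither of them has a limit, and the usual
energy estimate produces constants of size $e^{C/\eps}$.

We start from the idea of \cite{DZ}, which is to estimate the irregular drift only after taking a
conditional expectation, and to do so uniformly in $(t,\omega)$. In our situation the conditional
expectation tests the noise against the conditional occupation measure of $(r,X_r)$. By Krylov's
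estimate this measure has a square-integrable density, uniformly in $(t,\omega)$. This is what a
white noise integral requires. The density need not be bounded, but a norm with an essential
supremum over $\omega$ does not need it to be.

We obtain two results. First, if $f(r,y,z)=f(r,y)+zb_r$, then \eqref{eq:intro} has an intrinsic
meaning and a unique solution, which is the limit of the mollified equations. This holds for
systems, and the coefficients of $X$ are only assumed to be progressively measurable, bounded and
non-degenerate. The component $Z$ is a distribution whose primitive is a Young path. Second, for
scalar equations with $X=W$ and $g$ bounded away from zero, we treat Lipschitz drivers with affine
asymptotes as $z\to\pm\infty$, such as $|z|$ or $\sqrt{1+z^2}$. After subtraction of an explicit
multiple of $\eps^{-1/2}g(Y)$ the mollified equations converge, and the limit is an equation of the
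first kind.

Several ingredients have precedents. Our notion of solution is close in spirit to the transposition
solutions of \cite{LZ}. The proof of the second result uses a martingale version of the
paracontrolled ansatz of \cite{GIP}, and it exploits the boundedness of $g$ by interpolation, as is
done in \cite{SZZ}. Averaging of a gradient nonlinearity is known from the weak universality of the
KPZ equation \cite{HQ,HX}. Those works concern a stronger scaling of the nonlinearity, with
Markovian data, additive noise and a nonlinearity that has several derivatives.

Section \ref{sec:main} contains the main theorem and its proof. Stochastic heat equations are the
subject of Section \ref{sec:spde}. The conditional white noise integral is constructed in Section
\ref{sec:app}.

\section{Main result}\label{sec:main}

Let $(\Omega,(\F_t)_{t\le T},\P)$ satisfy the usual conditions and carry a $d$-dimensional Brownian
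motion $W$ such that every martingale is a constant plus a stochastic integral against $W$. Let
\begin{align}\label{eq:X}
 X_t=X_0+\int_0^t\mu_r\,dr+\int_0^t\alpha_r\cdot dW_r,\qquad |\mu|\le K,\quad K^{-1}\le|\alpha|\le K,
\end{align}
be real-valued, with progressively measurable $\mu,\alpha$. A second space $(\Omega',\P')$ carries
an $\R^e$-valued white noise $B(dr,dx)$ on $[0,T]\times\R$, and $\G_t$ is generated by its
restriction to $[t,T]\times\R$.

We work on the product space, with expectation $\E$ and with completed $\sigma$-fields. Put
$\E_t:=\E[\,\cdot\,|\F_t\otimes\G_0]$ and $|\cdot|_m:=\|\cdot\|_{L^m(\P')}$. Martingale
representation holds in $(\F_t\otimes\G_0)$, and the \emph{integrand} of a martingale or of a random
variable refers to this representation. A measurable process $H$ is \emph{adapted} if $H_t$ is
$\F_t\otimes\G_t$-measurable. Let $\T$ be the set of bounded progressively measurable
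$\phi:\Omega\times[0,T]\to\R^d$. For $\phi\in\T$, let $\P^\phi$ be the Girsanov measure under which
$W-\int\phi\,dr$ is a Brownian motion, and define $\E^\phi_t$ accordingly.

\begin{definition}
For $m\ge2$, the space $\B_m$ consists of the adapted processes $Y$, up to modification, with
\[
 \|Y\|_{\B_m}:=\sup_t\,\esssup_\omega\,|Y_t(\omega)|_m<\infty .
\]
The space $\Z$ consists of the linear maps $Z$ that assign to each $\psi\in\T$ a continuous
$(\F_t\otimes\G_0)$-adapted process, written $\int_0^\cdot Z_r\psi_r\,dr$, which starts at $0$ and
whose $3/2$-variation has moments of all orders.
\end{definition}

Fix a smooth, even, compactly supported probability density $\rho$. Put
$\rho_\eps=\eps^{-1}\rho(\cdot/\eps)$ and
$\sigma_\eps:=\|\rho_\eps\|_{L^2}=\eps^{-1/2}\|\rho\|_{L^2}$. For adapted $H$ let
\[
 \int_s^tH_r\,B^\eps(dr,X_r):=\int_s^t\!\!\int_\R H_r\,\rho_\eps(x-X_r)\,B(dr,dx).
\]
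All integrals against $B$ are backward It\^o integrals. For bounded $\xi$ and coefficients
$f(r,y,z)$, $g(r,y)$ that are uniformly Lipschitz and bounded at the origin, the equation
\begin{align}\label{eq:moll}
 Y^\eps_t=\xi+\int_t^Tf(r,Y^\eps_r,Z^\eps_r)\,dr+\int_t^Tg(r,Y^\eps_r)\,B^\eps(dr,X_r)-\int_t^TZ^\eps_r\,dW_r
\end{align}
has a unique adapted solution with $\E[\sup|Y^\eps|^2+\int|Z^\eps|^2dr]<\infty$. This is the theorem
of \cite{PP94}, whose proof is unchanged for the $L^2(\R)$-valued noise coefficient
$g(r,y)\rho_\eps(\cdot-X_r)$.

By Lemma \ref{lem:I} below, for $H\in\B_2$ and $\phi\in\T$ the limit in probability
\[
 \E^\phi_t\int_t^TH_r\,B(dr,X_r):=\lim_{\eps\to0}\E^\phi_t\int_t^TH_r\,B^\eps(dr,X_r)
\]
exists. It is the white noise integral \eqref{eq:Idef}, which does not involve $\rho$.

\begin{definition}\label{def:sol}
Let $b\in\T$. A pair $(Y,Z)\in\B_2\times\Z$ solves
\begin{align}\label{eq:BSDE}
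 Y_t=\xi+\int_t^T\big(f(r,Y_r)+Z_rb_r\big)dr+\int_t^Tg(r,Y_r)\,B(dr,X_r)-\int_t^TZ_r\,dW_r
\end{align}
if for all $t\le T$ and $\phi\in\T$, almost surely,
\begin{align}\label{eq:tested}
 Y_t=\E_t^\phi\Big[\xi+\int_t^Tf(r,Y_r)\,dr+\int_t^TZ_r(b_r-\phi_r)\,dr\Big]
 +\E_t^\phi\int_t^Tg(r,Y_r)\,B(dr,X_r).
\end{align}
\end{definition}

With $B^\eps$ in place of $B$ and square-integrable $Z$, this is equivalent to the equation itself.
Indeed, a square-integrable random variable annihilated by all $\E^\phi_t$ vanishes, by martingale
representation.

\begin{theorem}\label{thm:main}
Let $\xi\in L^\infty(\F_T;\R^\ell)$ and $b\in\T$. Let $f$ and $g$ be progressively measurable maps
from $\Omega\times[0,T]\times\R^\ell$ to $\R^\ell$ and $\R^{\ell\times e}$, uniformly Lipschitz in
$y$ and bounded at $y=0$. Let $p>4$, $q>4/3$ and $m\ge2$.
\begin{enumerate}[label=(\roman*)]
\item Equation \eqref{eq:BSDE} has a unique solution $(Y,Z)\in\B_2\times\Z$. The process $Y$ belongs
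to $\B_m$, and $\xi\mapsto Y$ is Lipschitz from $L^\infty$ to $\B_m$. Moreover $Y$ has a continuous
version of finite $p$-variation, and $\int_0^\cdot Z\psi\,dr$ has finite $q$-variation for each
$\psi\in\T$.

\item Let $(Y^\eps,Z^\eps)$ solve \eqref{eq:moll} with driver $f(r,y)+zb_r$. For $\psi\in\T$, as
$\eps\to0$,
\[
 \|Y^\eps-Y\|_{\var p}+\Big\|\int_0^\cdot Z^\eps\psi\,dr-\int_0^\cdot Z\psi\,dr\Big\|_{\var q}\to0
 \quad\text{in }L^m .
\]

\item Let $\ell=d=e=1$, $X=W$ and $a,b\in\R$, and let $g\in C^2_b(\R)$ satisfy $\inf g>0$. Let
$f_0:\Omega\times[0,T]\times\R^2\to\R$ be progressively measurable, bounded and uniformly Lipschitz
in $(y,z)$, and assume that $f_0(r,y,z)\to f_\pm(r,y)$ uniformly as $z\to\pm\infty$. Let $Y^\eps$
solve \eqref{eq:moll} with driver
\[
 a|z|+bz+f_0(r,y,z)-a\sqrt{2/\pi}\;\sigma_\eps\,g(y).
\]
Then $Y^\eps_t\to Y_t$ in probability for every $t$, where $Y$ solves \eqref{eq:BSDE} with
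$f=\frac12(f_++f_-)$.
\end{enumerate}
\end{theorem}

\begin{remark}
The counterterm in (iii) cannot be omitted. For $g=1$ and $f_0=0$, omitting it adds
$a\sqrt{2/\pi}\,\sigma_\eps(T-t)$ to $Y^\eps_t$. The proof also shows, say for $b=0$, that
$\E\int|Z^\eps|^2dr$ is of order $1/\eps$. We do not treat nonlinear dependence on $z$ outside the
setting of (iii). We also do not let $g$ depend on $z$. For such $g$ the condition
$\sigma_\eps\operatorname{Lip}_z(g)<1$ of \cite{PP94} fails for small $\eps$.
\end{remark}

\begin{proof}
We write $x\lesssim y$ if $x\le Cy$ with $C$ independent of $\eps$, and $\|\cdot\|$ for the norm of
$L^2(dt\otimes\P\otimes\P')$. The operators $I^\eps_{s,t}$, $D$, $D^n$, $D^{\le n}$, $D^{>n}$ are
defined in Section \ref{sec:app}.

Passing from $\P$ to $\P^b$ preserves \eqref{eq:X} (with a larger $K$), martingale representation,
the spaces $\B_m$ and $\Z$, and convergence in all $L^m$. So we may assume $b=0$ in (i) and (ii).
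The same applies to (iii), if we also replace the noise by $\dot B(r,x+br)$, which is again a white
noise.

\medskip\noindent\textbf{Contraction}\\
For $\eps\ge0$ and $Y\in\B_m$ put
\[
 \Phi^\eps(Y)_t:=\E_t\Big[\xi+\int_t^Tf(r,Y_r)\,dr\Big]+I^\eps_{t,T}(g(Y)).
\]
By Lemma \ref{lem:I}, $\Phi^\eps$ maps $\B_m$ to itself. Consider the equivalent norm
$\|Y\|_*:=\|e^{-\theta(T-\cdot)}Y\|_{\B_m}$. Splitting the integral in \eqref{eq:Ibound} at
$t+\delta$ and using \eqref{eq:pi}, we get
\begin{align}\label{eq:contr}
 \|\Phi^\eps(Y)-\Phi^\eps(Y')\|_*\lesssim\big(\theta^{-1}+\delta^{1/4}+e^{-\theta\delta}\big)\|Y-Y'\|_* .
\end{align}
Choose $\delta$ small and then $\theta$ large. Then $\Phi^\eps$ is a $\frac12$-contraction for all
$\eps\ge0$. Its fixed point $Y^\eps$ does not depend on $m$, is bounded in $\B_m$ uniformly in
$\eps$, and is Lipschitz in $\xi$. Put $Y:=Y^0$.

Let $V^\eps$ be the integrand of $\xi+\int_0^Tf(r,Y^\eps_r)\,dr$. For $\eps>0$ the pair consisting of
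$Y^\eps$ and $Z^\eps:=V^\eps+Dg(Y^\eps)$ satisfies \eqref{eq:moll} and has moments of all orders.
Hence it is the solution in (ii). Here and below $Dg(Y)$ is the operator $D$ applied to the process
$g(Y)$.

\medskip\noindent\textbf{Convergence and existence}\\
The Picard iterates $(\Phi^\eps)^k(0)$ are bounded in $\B_m$. By induction on $k$ and Lemma
\ref{lem:I}(c), they converge to $(\Phi^0)^k(0)$ in $L^m$ at each time as $\eps\to0$. They are
within $C2^{-k}$ of $Y^\eps$, uniformly in $\eps\ge0$. So $Y^\eps_t\to Y_t$ in $L^m$, for all $t$
and $m$.

It follows that $\int_0^T|f(r,Y_r^\eps)-f(r,Y_r)|\,dr\to0$ in $L^m$. By \eqref{eq:Lep} and the
Burkholder-Davis-Gundy (BDG) inequality, the first term of $\Phi^\eps(Y^\eps)$ converges in
$p$-variation and $V^\eps\to V^0$ in $L^2(dt)$, both in $L^m$. Define
\[
 \int_0^tZ_r\psi_r\,dr:=\int_0^tV^0_r\psi_r\,dr+\sum_{n\ge1}\int_0^t(D^ng(Y))_r\psi_r\,dr ,
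\]
where $D^n$ is taken at $\eps=0$. Lemma \ref{lem:dyadic} now gives $Z\in\Z$, the path regularity in
(i), and the convergence in (ii).

Applying $\E_t^\phi$ to \eqref{eq:moll} gives \eqref{eq:tested} for $(Y^\eps,Z^\eps,B^\eps)$. The
first term on the right converges by what we have just shown. The second converges by Lemma
\ref{lem:I}(c) under $\P^\phi$. So $(Y,Z)$ is a solution.

\medskip\noindent\textbf{Uniqueness}\\
Let $(Y',Z')$ be another solution. For $\phi=0$, \eqref{eq:tested} says $Y'=\Phi^0(Y')$, so $Y'=Y$.
Fix $\psi\in\T$ and let $A:=\int_0^\cdot(Z-Z')\psi\,dr$. Taking $\phi=c\psi$ gives
$\E^{c\psi}_t[A_T-A_t]=0$ for all $c\ne0$. Letting $c\to0$, we see that $A$ is a continuous
martingale. It has finite $3/2$-variation, so it vanishes. This proves (i) and (ii).

\medskip\noindent\textbf{Nonlinear drivers: the Gaussian part}\\
We turn to (iii). Let $\eps$ be small and drop it from the notation, so that $(Y,Z)$ now solves the
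mollified equation. Put $\kappa=\sqrt{2/\pi}$, and write $x\lessapprox y$ if
$x\le C|\log\eps|^Cy$. Fix $N$ with $h_N\le\eps^2<2h_N$. Then $N\lessapprox1$ and
$\sigma\asymp h_N^{-1/4}$. Since $X=W$, we have $\pi_s(r,x)\le(r-s)^{-1/2}$, and \eqref{eq:Ibound}
gives
\begin{align}\label{eq:L2}
 \E|I_{s,t}(H)|^2\lesssim\int_s^t(r-s)^{-1/2}\,\E|H_r|^2\,dr .
\end{align}
Let $F:=a(|Z|-\kappa\sigma g(Y))+f_0(Y,Z)$, and let $V$ be the integrand of $\xi+\int_0^TF\,dr$. Then
\[
 Y=U+I_{\cdot,T}(g(Y)),\qquad Z=V+Dg(Y),\qquad U_t=\xi+\int_t^TF\,dr-\int_t^TV\,dW .
\]
We use the following standard estimate, obtained from It\^o's formula for $e^{Ct}U_t^2$. If the
driver of a backward equation is bounded in absolute value by $C|V|+F''$, then $\|V\|$ is at most a
constant times $\|F''\|$ plus the $L^2$ norm of the terminal value. Since $\|Dg(Y)\|\lesssim\sigma$
by \eqref{eq:fine}, this gives the crude bound
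\begin{align}\label{eq:crude}
 \|V\|+\|F\|\lesssim\sigma .
\end{align}

Let $\mathsf p_t$ be the heat kernel and $\zeta:=D1$. By the stochastic Fubini theorem,
\[
 \zeta_r=-\int_r^T\!\!\int(\mathsf p_{s-r}*\rho_\eps)'(x-W_r)\,B(ds,dx).
\]
The processes $\zeta^{\le n}:=D^{\le n}1$ and $\zeta^{>n}:=D^{>n}1$ are the parts of this integral
with $s\ge r_n$ and $s<r_n$. Given $W$ they are centered Gaussian. The function
$\gamma(s):=\|\mathsf p_s*\rho_\eps\|_{L^2}^2$ satisfies $\gamma(0)=\sigma^2$,
$\gamma(s)\lesssim(s+\eps^2)^{-1/2}$ and $\gamma'(s)=-\|(\mathsf p_s*\rho_\eps)'\|^2_{L^2}$. So,
given $W$,
\begin{align}\label{eq:cov}
 \Var\zeta_r^{\le n}\le\gamma(r_n-r),\qquad\Var\zeta_r^{>n}=\sigma^2-\gamma(r_n-r),\qquad
 |\Cov(\zeta_r,\zeta_s)|\le\gamma(|r-s|/2),
\end{align}
where the last bound follows from Plancherel's theorem. In particular $\zeta=\zeta^{>0}$ has
variance at least $\sigma^2/2$ outside $[T-C\eps^2,T]$.

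The divergent part of the driver will be written as a Young drift with respect to
\[
 \eta_t:=\int_0^t(|\zeta_r|-\kappa\sigma)\,dr .
\]
We need two bounds on this path. The first is
\begin{align}\label{eq:eta}
 \E|\eta_t-\eta_s|^2\lessapprox\sigma^{-2}(t-s+\eps^2).
\end{align}
Indeed, given $W$, the mean of $\dot\eta_r$ is at most $\gamma(T-r)/\sigma$ in absolute value. The
interval $[T-C\eps^2,T]$ contributes $O(\sigma\eps^2)=O(\eps/\sigma)$ in $L^2$. Outside it we have
\[
 |\Cov(|\zeta_r|,|\zeta_s|)|\lesssim\sigma^{-2}\Cov(\zeta_r,\zeta_s)^2\lesssim\sigma^{-2}(|r-s|+\eps^2)^{-1},
\]
because the Hermite expansion of $|x|$ has no linear term. Integration gives \eqref{eq:eta}.

The second bound is pathwise. There is a random variable $\Lambda$ that exceeds $x$ with probability
at most $C\eps^{-4}e^{-x^2/C}$, such that
\begin{align}\label{eq:Lambda}
 |\eta_t-\eta_s|\le\Lambda(t-s+\eps^2)^{3/4},\qquad
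 \int_J|\zeta^{\le k}|^2dr\le\Lambda^2h_k^{1/2}\quad(k\le N,\ J\in\D_k).
\end{align}
To see this, note that $\int_s^t|\zeta|\,dr$ is the supremum of $\int_s^t\vartheta\zeta\,dr$ over
deterministic $|\vartheta|\le1$. Given $W$, these variables are Gaussian with variance
$\lesssim(t-s)^{3/2}$. The mean of $\eta_t-\eta_s$ is $O((t-s)^{3/4})$, since
$\gamma/\sigma\le\gamma^{1/2}$. By Gaussian concentration, $(t-s)^{-3/4}(\eta_t-\eta_s)$ therefore
has uniformly sub-Gaussian tails. So does $h_k^{-1/4}(\int_J|\zeta^{\le k}|^2dr)^{1/2}$, by
\eqref{eq:cov} and Minkowski's inequality. Take the maximum of these $O(\eps^{-4})$ variables, with
$s,t$ in the grid of $\D_N$. Other times are covered by
$\int_J|\dot\eta|\,dr\le\int_J\dot\eta\,dr+2\kappa\sigma h_N$ for $J\in\D_N$.

Truncating $\Lambda$ at $|\log\eps|$ shows that
\begin{align}\label{eq:trunc}
 \|\Lambda H\|\lessapprox\|H\|+\eps\qquad\text{whenever }|H|\lesssim1 .
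\end{align}

\medskip\noindent\textbf{Nonlinear drivers: a priori bounds}\\
For $J=[u,v)\in\D_n$ let $\E^J:=\E[\,\cdot\,|\F_u\otimes\G_v]$. Let $y^n$ be the step process that
equals $\E^JY_v=\E_uY_v$ on $J$, and let $g^n:=g(y^n)$. Define
\[
 [H]_n^2:=\sum_{J\in\D_n}h_n\sup_{r\in J}\E|H_r|^2\ \ge\|H\|^2,\qquad
 \Theta:=1+\max_{0\le n\le N}h_n^{-1/4}[g(Y)-g^n]_n<\infty .
\]
We show that $\Theta\lessapprox1$. First, \eqref{eq:trunc} gives
\begin{align}\label{eq:dg}
 \|\Lambda(g^k-g^{k-1})\|\lessapprox\Theta h_k^{1/4},\qquad1\le k\le N .
\end{align}
Summation by parts and the identity $D^kg^{k-1}=g^{k-1}D^k1$ yield
\[
 D^{\le n}g(Y)-g^n\zeta^{\le n}=\sum_{k=1}^nD^k\big(g(Y)-g^{k-1}\big)-\sum_{k=1}^n(g^k-g^{k-1})\zeta^{\le k}.
\]
In the first sum we use $\|D^kH\|\lesssim h_k^{-1/4}[H]_{k-1}$, which follows from \eqref{eq:L2}. In
the second we use \eqref{eq:Lambda} and \eqref{eq:dg}. Also
$\|D^{>N}(g(Y)-g^N)\|\le\sigma\|g(Y)-g^N\|\lesssim\Theta$. Therefore
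\begin{align}\label{eq:para}
 \max_{n\le N}\|D^{\le n}g(Y)-g^n\zeta^{\le n}\|+\|Dg(Y)-g^N\zeta\|\lessapprox\Theta .
\end{align}
Since $g>0$, we can consequently write
\[
 F\,dr=a\,g^N\,d\eta+F'dr,\qquad|F'|\le|a||V|+F'',\qquad\|F''\|\lessapprox\Theta .
\]

Let $n\le N$ and $s\in J=[u,v)\in\D_n$. Write $g^N=g^n+\sum_{k=n+1}^N(g^k-g^{k-1})$ and apply
\eqref{eq:Lambda} on each interval of constancy. This gives the Young estimate
\begin{align}\label{eq:young}
 \Big|\int_s^vg^Nd\eta\Big|\lesssim\Lambda h_n^{3/4}+\sum_{k=n+1}^Nh_k^{-1/4}\int_J\Lambda|g^k-g^{k-1}|\,dr .
\end{align}
For $n=0$, \eqref{eq:young} and \eqref{eq:dg} show that $\int_0^Tg^Nd\eta$ has $L^2$ norm
$\lessapprox\Theta$. The process $U+a\int_0^\cdot g^Nd\eta$ has driver $F'$, so the standard estimate
gives
\begin{align}\label{eq:V}
 \|V\|+\|F'\|\lessapprox\Theta .
\end{align}

For $r\in J$ we have
\[
 Y_r-y^n_r=(U_r-\E_uU_v)+I_{r,v}(g(Y))+\int_u^rD^{\le n}g(Y)\,dW .
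\]
As $g$ is bounded, \eqref{eq:Ibound} and \eqref{eq:Dn} bound the last two terms by $Ch_n^{1/4}$ in
$[\cdot]_n$. The $L^2$ norm of the first term is at most $2\sup_{s\in J}\|U_s-U_v\|_{L^2}$, and
\[
 U_s-U_v=a\int_s^vg^Nd\eta+\int_s^vF'dr-\int_s^vV\,dW .
\]
By \eqref{eq:young}, \eqref{eq:dg} and \eqref{eq:V} we conclude that
\begin{align}\label{eq:mod}
 [Y-y^n]_n\lessapprox h_n^{1/4}+h_n^{1/2}\Theta .
\end{align}
Now $[g(Y)-g^n]_n\lesssim\min(1,[Y-y^n]_n)$, and $\min(1,x)\le x^{1/2}$. So
$\Theta\lessapprox\Theta^{1/2}$, which means $\Theta\lessapprox1$. From now on we use
\eqref{eq:para}, \eqref{eq:V} and \eqref{eq:mod} with $\Theta=1$.

\medskip\noindent\textbf{Nonlinear drivers: averaging}\\
Let $f=\frac12(f_++f_-)$ and $\hat f=\frac12(f_+-f_-)$. We claim that
\begin{align}\label{eq:claim}
 \sup_t\E|e_t|\to0,\qquad e_t:=\int_t^T\big(F_r-f(r,Y_r)\big)dr .
\end{align}
Fix $n\le N$ such that $h:=h_n\asymp\sigma^{-16/5}$, and put
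$\lambda:=\sigma h^{1/4}\asymp\sigma^{1/5}$. Since $h^{1/2}\|F\|\to0$, it suffices to consider $t$ in
the grid of $\D_n$. Put $y:=y^n$, $H:=g(Y)-g(y)$ and $R:=Z-g(y)\zeta$.

On $J=[u,v)\in\D_n$ we have $V=\bar V+\tilde V$, where $\bar V$ and $\tilde V$ are the integrands of
$U_v$ and of $\int_JF\,dr$. Thus
\[
 R=\bar R+\tilde V+D^{>n}H,\qquad\bar R:=\bar V+D^{\le n}g(Y)-g(y)\zeta^{\le n}.
\]
On $J$ the process $\bar R$ is $\F_T\otimes\G_v$-measurable. The previous step, \eqref{eq:crude} and
\eqref{eq:fine} give
\[
 \|\tilde V\|\le h^{1/2}\|F\|\to0,\qquad\|\bar R\|\lessapprox1,\qquad[H]_n\lessapprox h^{1/4},\qquad\|R\|\lessapprox\lambda .
\]

The set where $|R|>\sigma^{1/2}$ or $g(y)|\zeta|\le2\sigma^{1/2}$ has
$dt\otimes\P\otimes\P'$-measure $\lessapprox\sigma^{-1/2}$. Off this set, $|Z|\ge\sigma^{1/2}$,
$\sgn Z=\sgn\zeta$ and $|Z|=g(y)|\zeta|+R\sgn\zeta$. On this set the last identity fails by at most
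$2|R|$, which is $\lessapprox\lambda\sigma^{-1/4}\to0$ in $L^1$. Hence, up to an error that vanishes
in $L^1(dt\otimes\P\otimes\P')$,
\[
 F-f(Y)=a\,g(y)\dot\eta+G,\qquad G:=\big(aR+\hat f(y)\big)\sgn\zeta-a\kappa\sigma H .
\]

For the first term write $g(y)=g^0+\sum_{k=1}^n(g^k-g^{k-1})$. On each interval of constancy apply
the Cauchy-Schwarz inequality and \eqref{eq:eta}. This gives
\[
 \E\Big|\int_t^Tg(y)\,d\eta\Big|\lessapprox\sigma^{-1}+\sum_{k=1}^n\sigma^{-1}h_k^{-1/2}\|g^k-g^{k-1}\|\lessapprox\lambda^{-1}\to0 .
\]

For the second term put $G_J:=\int_JG\,dr$. The variables $G_J-\E_uG_J$ are martingale differences
in $(\F_\cdot\otimes\G_0)$. The variables $\E_uG_J-\E^JG_J$ are reverse martingale differences in
$(\F_T\otimes\G_\cdot)$. So each partial sum of $G_J-\E^JG_J$ has $L^2$ norm at most
$2h^{1/2}\|G\|\to0$. It remains to show that $\sum_J\E|\E^JG_J|\to0$.

Let $\tilde\zeta:=\zeta^{>n}$ and $S:=\sgn\zeta-\kappa\tilde\zeta/\sigma$, so that
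$\|S\|\lesssim1$. Then
\begin{align}\label{eq:four}
 G=a\tilde V\sgn\zeta+\big(a\bar R+\hat f(y)\big)\sgn\zeta
 +\frac{a\kappa}{\sigma}\big(\tilde\zeta\,D^{>n}H-\sigma^2H\big)+aS\,D^{>n}H .
\end{align}
On $J$ let $\tilde\E:=\E[\,\cdot\,|\F_T\otimes\G_v]$, and note that $\E^J=\E^J\tilde\E$. Under
$\tilde\E$ the variable $\zeta_r^{\le n}$ is constant, and $\tilde\zeta_r$ is centered Gaussian with
variance $\nu_r^2=\sigma^2-\gamma(v-r)$. Put
\[
 \beta_r:=\sigma^{-1}\big(|\zeta_r^{\le n}|+\gamma(v-r)^{1/2}\big).
\]
By \eqref{eq:cov}, $\|\beta\|\lesssim\lambda^{-1}$ and $\|\beta^2\|\lessapprox\lambda^{-2}$. Moreover
\begin{align}\label{eq:hermite}
 |\tilde\E\sgn\zeta_r|\lesssim\beta_r,\qquad
 \big|\tilde\E[S_r\tilde\zeta_r/\nu_r]\big|=\kappa\Big|e^{-(\zeta^{\le n}_r)^2/(2\nu_r^2)}-\frac{\nu_r}\sigma\Big|\lesssim\beta_r^2 .
\end{align}
Both bounds are trivial if $\beta_r\ge1/2$, and otherwise follow from $\nu_r^2\ge3\sigma^2/4$.

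We go through the four terms of \eqref{eq:four}. The first vanishes in $L^2$. By \eqref{eq:hermite},
the $\tilde\E$-expectation of the second is $\lessapprox\lambda^{-1}$ in $L^1$. For the third,
multiply the identities \eqref{eq:fine} for $H$ and for $1$, and use the isometries of both
stochastic integrals:
\[
 \E^J\int_J\big(\tilde\zeta\,D^{>n}H-\sigma^2H\big)dr=-\E^J\big[I_{u,v}(1)\,I_{u,v}(H)\big].
\]
By \eqref{eq:L2}, the third term therefore contributes
$\lesssim\sigma^{-1}h^{-1/2}[H]_n\lessapprox\lambda^{-1}$.

The fourth term requires an expansion of $H$. For $r\in J$ put $\bar Y_r:=\E_rY_v$ and
$\Psi_r:=I_{r,v}(1)$. The equation gives
\[
 Y_r=\bar Y_r+I_{r,v}(g(Y))+\E_r\int_r^vF\,ds,\qquad I_{r,v}(g(Y))=g(y_r)\Psi_r+I_{r,v}(H).
\]
By Taylor's formula, $H=\bar H+(gg')(y)\Psi+Q$, where $\bar H:=g(\bar Y)-g(y)$ and
\[
 |Q_r|\lesssim\Big|\E_r\int_r^vF\,ds\Big|+|I_{r,v}(g(Y))|^2+|I_{r,v}(H)|+|\bar Y_r-y_r|^{1/2}|I_{r,v}(g(Y))| .
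\]
The $L^4$ norm of $I_{r,v}(g(Y))$ is $\lesssim h^{1/4}$. Together with \eqref{eq:mod} and
\eqref{eq:crude}, this gives $\|\bar Y-y\|\lessapprox h^{1/4}$ and then
$\|Q\|\lessapprox\sigma h+h^{3/8}$. We estimate the three parts of $H$ separately.

\emph{The remainder $Q$.} The $L^1$ norm of $S\,D^{>n}Q$ is at most
$\sigma\|S\|\|Q\|\lessapprox\sigma^{-1/5}$.

\emph{The part $\bar H$.} On $J$ it is $\F_T\otimes\G_v$-measurable. So, under $\tilde\E$, the
integral $\int_J\bar H\,B^\eps(dr,W_r)$ lies in the first Wiener chaos of the noise on $J$. Taking the
integrand acts on $\omega$ only, hence $(D^{>n}\bar H)_r$ lies in the first chaos as well. Gaussian
regression on $\tilde\zeta_r$ and \eqref{eq:hermite} give
\[
 \big|\tilde\E[S\,D^{>n}\bar H]\big|\lesssim\beta^2\,\big(\tilde\E|D^{>n}\bar H|^2\big)^{1/2}.
\]
The $L^1$ norm of the right side is at most $\sigma\|\beta^2\|\|\bar H\|\lessapprox\lambda^{-1}$.

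\emph{The part $(gg')(y)\Psi$.} It contributes nothing. Indeed, $\Psi_r=\chi_1(r,W_r)$,
$\tilde\zeta_r=\partial_w\chi_1(r,W_r)$ and $(D^{>n}\Psi)_r=\partial_w\chi_2(r,W_r)$, where
$\chi_0=1$ and
\[
 \chi_j(r,w)=\int_r^v\!\!\int\Big(\int\mathsf p_{s-r}(w'-w)\,\chi_{j-1}(s,w')\,\rho_\eps(x-w')\,dw'\Big)B(ds,dx).
\]
Fix $r$ and $w_0=W_r$. Reflect the noise on $J$ about $x=w_0$ and change its sign. This preserves its
law. Since $\rho$ is even, it turns $\chi_j(s,w)$ into $(-1)^j\chi_j(s,2w_0-w)$. Thus
$\tilde\zeta_r$ and $S_r$ are unchanged, while $(D^{>n}\Psi)_r$ changes sign. Hence
$\tilde\E[S\,D^{>n}\Psi]=0$. This completes the proof of \eqref{eq:claim}.

\medskip\noindent\textbf{Nonlinear drivers: conclusion}\\
Let $\check Y$ solve \eqref{eq:moll} with driver $f$, and put
\[
 \hat Y_t:=Y_t-\E_te_t=\E_t\Big[\xi+\int_t^Tf(r,Y_r)\,dr\Big]+I_{t,T}(g(Y)).
\]
The functions $f$ and $g$ are bounded and Lipschitz, so \eqref{eq:L2} gives
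\[
 \E|\hat Y_t-\check Y_t|^2\lesssim\int_t^T(r-t)^{-1/2}\big(\E|\hat Y_r-\check Y_r|^2+\E|e_r|\big)dr .
\]
By \eqref{eq:claim} and Gronwall's lemma for this kernel, $Y_t-\check Y_t\to0$ in $L^1$. Part (ii)
identifies the limit of $\check Y_t$.
\end{proof}

\section{Application to stochastic PDEs}\label{sec:spde}

With Markovian data, \eqref{eq:BSDE} represents the solution of
\begin{align}\label{eq:SPDE}
 -\partial_tu=\tfrac12\alpha(t,x)^2\partial_x^2u+\mu(t,x)\partial_xu+f(t,x,u)+g(t,x,u)\dot B,\qquad u(T,\cdot)=\varphi .
\end{align}
Theorem \ref{thm:main} asks for no regularity of the coefficients of $X$. Accordingly we only assume
that $\alpha$ and $\mu$ are Borel functions with $K^{-1}\le\alpha\le K$ and $|\mu|\le K$. The
Gaussian heat kernel bounds behind the classical theory are not available for such operators.

We recall two facts about the underlying diffusion.

\begin{theorem}[{\cite[Chapter 7]{SV}, \cite{KS}}]\label{thm:diff}
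The martingale problem for $\frac12\alpha^2\partial_x^2+\mu\partial_x$ on the line is well-posed,
and its solutions $\P_{s,x}$ form a measurable Markov family. There are $C,\delta_0>0$, depending only
on $K$ and $T$, such that for bounded Borel $\varphi$ and $s\le s'<t\le T$,
\[
 |\E_{s,x}\varphi(X_t)-\E_{s',x'}\varphi(X_t)|\le C\|\varphi\|_\infty
 \Big(\frac{|x-x'|+|s-s'|^{1/2}}{(t-s')^{1/2}}\Big)^{\delta_0}.
\]
\end{theorem}

Uniqueness for the martingale problem implies martingale representation in the filtration of $X$. So
Theorem \ref{thm:main} applies under each $\P_{s,x}$. Let $\pi(t,x;r,y)$ be the density of the
occupation measure of $(r,X_r)$ under $\P_{t,x}$, which exists by Theorem \ref{thm:krylov}. A
\emph{mild solution} of \eqref{eq:SPDE} is a measurable field $u$ such that $u(t,x)$ is
$\G_t$-measurable, $\sup_{t,x}|u(t,x)|_2<\infty$, and for all $(t,x)$
\begin{align*}
 u(t,x)=\E_{t,x}\varphi(X_T)+\int_t^T\!\!\int\pi(t,x;r,y)\big[f(r,y,u(r,y))\,dr\,dy+g(r,y,u(r,y))\,B(dr,dy)\big].
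\end{align*}
For constant coefficients this is the notion of \cite{Walsh}, with time reversed.

\begin{theorem}\label{thm:FK}
Let $\varphi$ be bounded and Borel. Let $f,g$ be Borel, uniformly Lipschitz in $u\in\R^\ell$ and
bounded at $u=0$. Then \eqref{eq:SPDE} has a unique mild solution, and it has a locally H\"older
continuous version on $[0,T)\times\R$. Let $Y^{s,x}$ solve \eqref{eq:BSDE} on $[s,T]$ under
$\P_{s,x}$, with $b=0$ and data $\varphi(X_T)$, $f(r,X_r,\cdot)$, $g(r,X_r,\cdot)$. Then
$Y^{s,x}_t=u(t,X_t)$ almost surely for each $t\ge s$. In particular $u(s,x)=Y_s^{s,x}$.
\end{theorem}

\begin{proof}
By \eqref{eq:pi} and the BDG inequality, the right side of the mild equation satisfies
\eqref{eq:contr} for the norm $\sup_{t,x}e^{-\theta(T-t)}|u(t,x)|_m$. So there is a unique mild
solution, and $|u(t,x)|_m$ is bounded for every $m$.

The process $u(t,X_t)$ belongs to $\B_2$. By the Markov property, the kernel in \eqref{eq:Idef} for
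$I^0_{t,T}$ and $H_r=g(r,X_r,u(r,X_r))$ is $\pi(t,X_t;r,y)\,g(r,y,u(r,y))$. Hence $u(t,X_t)$ is a
fixed point of $\Phi^0$, and it equals $Y^{s,x}_t$.

For the regularity, let $s\le s'$ and $\delta:=|x-x'|+|s-s'|^{1/2}\le\min(1,T-s')$. Put
$t:=s'+\delta$ and $v(s,x):=\E_{s,x}u(t,X_t)$, where the noise is held fixed. The fixed point
equation and Lemma \ref{lem:I} give $|u-v|_m\lesssim\delta^{1/4}$ at both $(s,x)$ and $(s',x')$. Pair
$u(t,\cdot)$ with an element of the unit ball of the dual of $L^m(\P')$ and apply Theorem
\ref{thm:diff}. This gives $|v(s,x)-v(s',x')|_m\lesssim\delta^{\delta_0/2}$. Since $m$ is arbitrary,
Kolmogorov's criterion applies.
\end{proof}

\begin{remark}
With $\xi=\varphi(W_T)$, $a=1$, $b=0$ and $f_0=0$, the mollified equation in Theorem
\ref{thm:main}(iii) is the one associated with
\[
 -\partial_tu^\eps=\tfrac12\partial_x^2u^\eps+|\partial_xu^\eps|-\sqrt{2/\pi}\,\sigma_\eps g(u^\eps)+g(u^\eps)\dot B^\eps .
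\]
By Theorem \ref{thm:FK}, its limit is given by the mild solution of
$-\partial_tu=\frac12\partial_x^2u+g(u)\dot B$. No finite correction term appears.
\end{remark}

\section{Appendix - Conditional white noise integration}\label{sec:app}

For a path $x$ on $[0,T]$ let $\|x\|_{\var p}:=\sup(\sum_i|x_{t_{i+1}}-x_{t_i}|^p)^{1/p}$, the
supremum being taken over partitions. L\'epingle's inequality \cite{Lep} states that a martingale $M$
in discrete or continuous time, with terminal value $M_T$, satisfies
\begin{align}\label{eq:Lep}
 \big\|\,\|M\|_{\var p}\big\|_{L^m}\le C_{p,m}\|M_T\|_{L^m},\qquad p>2,\quad 1<m<\infty .
\end{align}
The other external ingredient is the one-dimensional case of Krylov's estimate.

\begin{theorem}[{\cite[Section 2.3]{Krylov}}]\label{thm:krylov}
If $X$ satisfies \eqref{eq:X} on $[0,1]$, then
$\E\int_0^1|w(r,X_r)|\,dr\le C(K)\|w\|_{L^2([0,1]\times\R)}$ for every Borel function $w$.
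\end{theorem}

Apply this to $(t-s)^{-1/2}(X_{s+(t-s)\cdot}-X_s)$ under $\P(\cdot\,|A)$, for $A\in\F_s$ and a
countable dense set of continuous test functions. It follows that the conditional occupation measure
of $(r,X_r)_{r\ge s}$ given $\F_s$ has a density $\pi_s(r,x)$, and that almost surely
\begin{align}\label{eq:pi}
 \E_s\int_s^t\pi_s(r,X_r)\,dr=\int_s^t\!\!\int\pi_s(r,x)^2\,dx\,dr\lesssim(t-s)^{1/2}.
\end{align}
For $H\in\B_m$ let $\bar H(r,x)$ be a jointly measurable version of
$\E[H_r\,|\,\F_s\otimes\G_0,\,X_r=x]$. As a function of $\omega'$ it is $\G_r$-measurable. For
$\eps>0$ define
\begin{align}\label{eq:Idef}
 I^0_{s,t}(H):=\int_s^t\!\!\int\pi_s(r,x)\bar H(r,x)\,B(dr,dx),\qquad
 I^\eps_{s,t}(H):=\E_s\int_s^tH_r\,B^\eps(dr,X_r).
\end{align}
Everything in this section also applies under $\P^\phi$, with a larger $K$.

\begin{lemma}\label{lem:I}
Let $m\ge2$, $H\in\B_m$ and $\eps\ge0$.
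\begin{enumerate}[label=(\alph*)]
\item Almost surely, with constants independent of $\eps$,
\begin{align}\label{eq:Ibound}
 |I^\eps_{s,t}(H)|_m^2\lesssim\E_s\int_s^t\pi_s(r,X_r)\,|H_r|_m^2\,dr\lesssim(t-s)^{1/2}\|H\|_{\B_m}^2 .
\end{align}
\item $I^\eps_{s,t}(H)$ is $\F_s\otimes\G_s$-measurable and has mean zero given $\F_T\otimes\G_t$.
For $s\le u\le t$ we have $I^\eps_{s,t}(H)=I^\eps_{s,u}(H)+\E_sI^\eps_{u,t}(H)$.
\item If $H^\eps$ is bounded in $\B_m$ and $H^\eps_r\to H_r$ in $L^m$ for each $r$ as $\eps\to0$,
then $I^\eps_{s,t}(H^\eps)\to I^0_{s,t}(H)$ in $L^m$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $k:=\pi_s\bar H$. By the stochastic Fubini theorem, $I^\eps_{s,t}(H)$ is the integral against $B$
of $\E_s[H_r\rho_\eps(x-X_r)]=(\rho_\eps*k(r,\cdot))(x)$. Fix $\omega$. By the BDG and Minkowski
inequalities, integration against $B$ maps adapted elements of $L^2(dr\,dx;L^m(\P'))$ boundedly to
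$L^m(\P')$. Convolution with $\rho_\eps$ is a contraction on the former space. By Jensen's
inequality,
\[
 \int_s^t\!\!\int|k|_m^2\,dx\,dr=\E_s\int_s^t\pi_s(r,X_r)|\bar H(r,X_r)|_m^2\,dr
 \le\E_s\int_s^t\pi_s(r,X_r)|H_r|_m^2\,dr .
\]
With \eqref{eq:pi} this proves (a).

Since $\rho_\eps*k\to k$ in $L^2(dr\,dx;L^m(\P'))$, we have $|I^\eps_{s,t}(H)-I^0_{s,t}(H)|_m\to0$
almost surely. By (a) and dominated convergence, $|I^\eps_{s,t}(H^\eps-H)|_m\to0$ in $L^2(\P)$. Both
quantities are uniformly bounded, so (c) follows. Part (b) is clear for $\eps>0$, and it passes to the
limit by (c).
\end{proof}

We now decompose $I=I^\eps$ by scales. Let $\D_n$ be the partition of $[0,T)$ into half-open intervals
of length $h_n:=2^{-n}T$. Let $r_n$ be the right endpoint of the interval of $\D_n$ that contains $r$,
so that $r_0=T$. For $n\ge1$ put
\[
 M^n_r:=\E_rI_{r_n,r_{n-1}}(H),\qquad M^n_T:=0 .
\]
By Lemma \ref{lem:I}(b),
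\begin{align}\label{eq:partial}
 \sum_{k\le n}M^k_r=\E_rI_{r_n,T}(H)=I_{r,T}(H)-I_{r,r_n}(H).
\end{align}
Letting $n\to\infty$ shows in particular that $I_{\cdot,T}(H)$ has a measurable version.

On each $J\in\D_n$ the process $M^n$ is a continuous martingale. Let $D^nH$ be its integrand, and let
$D^{\le n}:=\sum_{k=1}^nD^k$. On $J=[u,v)$ the process $D^{\le n}H$ is $\F_T\otimes\G_v$-measurable.
The BDG inequality and \eqref{eq:Ibound} give
\begin{align}\label{eq:Dn}
 \Big\|\Big(\int_J|D^nH|^2dr\Big)^{1/2}\Big\|_{L^m}\lesssim h_n^{1/4}\|H\|_{\B_m},\qquad
 \|D^{\le n}H\|\lesssim h_n^{-1/4}\|H\|_{\B_2}.
\end{align}

For $\eps>0$ let $DH$ be the integrand of $\int_0^TH\,B^\eps(dr,X_r)$. It is adapted, because the part
of this integral over $[0,t]$ does not contribute to the integrand after time $t$. Put
$D^{>n}:=D-D^{\le n}$. Then for $[u,v)\in\D_n$
\begin{align}\label{eq:fine}
 \int_u^vH\,B^\eps(dr,X_r)=I_{u,v}(H)+\int_u^vD^{>n}H\,dW,\qquad\text{so that}\quad\|D^{>n}H\|\le\sigma_\eps\|H\| .
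\end{align}
A bounded $\F_u\otimes\G_v$-measurable factor can be taken out of both stochastic integrals on
$[u,v)$. On that interval it can therefore be taken out of $I_{r,v}$, $D^{n+1}$ and $D^{>n}$.

\begin{lemma}\label{lem:dyadic}
Let $p>4$, $q>4/3$ and $\psi\in\T$. Let $H$ belong to every $\B_m$, and put
$A^n:=\int_0^\cdot(D^nH)\psi\,dr$. Then $\sum_nM^n$ converges in $p$-variation and $\sum_nA^n$
converges in $q$-variation, in every $L^m$. The first sum is a continuous version of
$I^\eps_{\cdot,T}(H)$. For $\eps>0$ the second equals $\int_0^\cdot(DH)\psi\,dr$. If $H^\eps\to H$ as
in Lemma \ref{lem:I}(c) for every $m$, then the sums built from $(I^\eps,H^\eps)$ converge in the same
norms to those built from $(I^0,H)$.
\end{lemma}

\begin{proof}
We may assume $m\ge p$ and $\|H\|_{\B_m}\le1$. We have
\[
 \|M^n\|^p_{\var p}\lesssim\sum_{J\in\D_n}\big(\|M^n\|^p_{\var p;J}+\sup_J|M^n|^p\big).
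\]
By \eqref{eq:Lep}, Doob's inequality and \eqref{eq:Ibound}, the $L^m$ norm of $\|M^n\|_{\var p}$ is
$\lesssim h_n^{1/4-1/p}$, which is summable. The jumps of \eqref{eq:partial} have size $|I_{u,v}(H)|$
with $[u,v)\in\D_n$. Their maximum has $L^m$ norm $\lesssim h_n^{1/4-1/m}$, so the limit is
continuous.

By \eqref{eq:Dn}, $\int_J|dA^n|$ has $L^m$ norm $\lesssim h_n^{3/4}$ for $J\in\D_n$. Hence
$\|A^n\|_{\var1}$ has $L^m$ norm $\lesssim h_n^{-1/4}$. By Lemma \ref{lem:I}(b), the increments of
$A^n$ over the intervals of $\D_{n-1}$ are reverse martingale differences in
$(\F_T\otimes\G_\cdot)$. Let $2<p'\le4$. By Burkholder's inequality and \eqref{eq:Lep}, the
$p'$-variation of $A^n$ along this grid has $L^m$ norm $\lesssim h_n^{1/4}$. The oscillations inside
the intervals add at most $Ch_n^{3/4-1/p'}\lesssim h_n^{1/4}$. Since $q>4/3$, we can choose $p'$ and
$\theta<1/2$ with $1/q\le\theta+(1-\theta)/p'$. Then
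\[
 \|A^n\|_{\var q}\le\|A^n\|_{\var1}^\theta\|A^n\|_{\var{p'}}^{1-\theta}
\]
has $L^m$ norm $\lesssim h_n^{(1-2\theta)/4}$, which is again summable. For $\eps>0$, orthogonality of
reverse martingale differences and \eqref{eq:fine} bound the $L^2$ norm of
$\int_0^t(D^{>n}H)\psi\,dr$ by $Ch_n^{1/2}\sigma_\eps$. This identifies the sum.

The summable bounds above are uniform in $\eps$. For fixed $n$, the processes $M^n$ and $A^n$
converge as $\eps\to0$, by Lemma \ref{lem:I}(c), \eqref{eq:Lep} and the BDG inequality. This proves
the last assertion.
\end{proof}

\end{document}
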